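\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\begin{document}

\title{Natural operations on tensor fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the natural multilinear operators, of any arity and order, on contravariant tensor fields, and also those on covariant tensor fields and vector fields, when the dimension exceeds the number of indices. They are generated by the exterior differential, the Lie derivative and the two Schouten brackets.

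For mixed tensors we prove that no such description exists. For every $k$ we construct a first-order $k$-linear operator that, in dimension greater than $2k$, cannot be built from operators with fewer arguments. We also show that in no fixed dimension are the natural operators generated by those of bounded arity or bounded order.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $T_1,\dots,T_k$ be tensor fields on a manifold of dimension $n$. Veblen's problem (\cite{Veblen}, \cite{Kirillov}) asks for all the tensor fields that can be built from them and their derivatives, independently of coordinates. When the data and the result are differential forms, Navarro and Sancho \cite{NS}, extending work of Palais \cite{Palais} and Freed-Hopkins \cite{FH}, proved that the exterior product and the exterior differential suffice. Here we ask whether a few basic operations also generate the rest of tensor calculus. In large dimension the answer is affirmative for covariant tensors and for contravariant tensors, and negative for mixed ones.

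To state the results, let $P(T_1,\dots,T_k)$ be a natural multilinear differential operator. Let $N$ be the number of contravariant indices of its arguments plus the number of covariant indices of its value. If $n>N$, then $P$ has order at most $k$ (Proposition \ref{forest}), and the following holds.
\begin{itemize}
\item[--] If the arguments are covariant tensors and vector fields, then $P$ is generated by the exterior differential and the Lie derivative (Theorem \ref{cartan}).
\item[--] If the arguments are contravariant tensors of positive rank, with no symmetry assumed, then $P$ is generated by the Lie derivative and the symmetric and skew-symmetric Schouten brackets. We give a basis of these operators (Theorem \ref{schouten}).
\end{itemize}
One might hope to cover mixed tensors by adding the Fr\"olicher-Nijenhuis bracket and a few more operators. This is impossible, even if all operators up to a given arity are added.
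\begin{itemize}
\item[--] For every $k\geq2$ there is an explicit first-order operator $Q_k$, on $k-1$ fields of endomorphisms and one covariant tensor, that for $n>2k$ is not generated by operators with fewer than $k$ arguments (Theorem \ref{mixed}). Its formula does not depend on $n$, and for $k=1$ it is the exterior differential.
\item[--] For every $n$ and $m$ there is a tensor-valued operator on $n$-forms, in dimension $n$, that is not generated by the operators of arity at most $m$ together with those of order at most $m$ (Theorem \ref{fixed}).
\end{itemize}
We do not classify the operators on mixed tensors.

Veblen's problem was solved for $k=1$ by Rudakov, Terng and Kirillov (see \cite{Kirillov}), and for $k=2$ by Grozman \cite{Grozman}. For $k\geq3$ it is described in \cite{BLS} as out of reach in general. Besides \cite{NS}, the classifications known to us in that range concern densities (\cite{FF}, \cite{Bouarroudj}) and vector fields (\cite{Markl}, \cite{DMS}); finiteness theorems for a given degree are proved in \cite{KT}. The closest result is Markl's theorem \cite{Markl} that, in large dimension, natural operators from vector fields to vector fields are Lie polynomials. It corresponds to the simplest case of Theorems \ref{cartan} and \ref{schouten}. An algebraic counterpart of Theorem \ref{schouten} for a single bivector is the description of Jacobian polynomials in \cite{KMLS}, which also uses Lie elements of free algebras.

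The encoding of operators by diagrams is in essence Markl's, but we prove the relations that we need. Our main results rely only on the standard facts collected in Section 1.1. The Appendix uses in addition a Noetherianity theorem from \cite{SST} and \cite{FKK}.

\section{Preliminaries}

\subsection{Invariants and Lie polynomials}

We use the main theorem on invariants of the linear group in the following form (\cite{KMS}, Sect. 24).

\begin{proposition}\label{fft}
Let $V=\RR^n$. Any $Gl_n$-invariant linear form on a sub-representation of $(\otimes^aV)\otimes(\otimes^bV^*)$ is a linear combination of complete contractions.
\end{proposition}

Let $I$ be a finite non-empty set of letters, and let $\Lie(I)$ be the space of Lie polynomials of degree one in each letter, inside the free associative algebra. The sum of all the shuffles of two words $a,b$ is written $a\sh b$, and functions of words are extended linearly. The first part of the next statement is Ree's theorem; see \cite{Reutenauer}, Chapters 3 and 5.

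\begin{proposition}\label{ree}
Let $c$ be a real function on the words that use each letter of $I$ once. If $c(a\sh b)=0$ whenever $a$ and $b$ are non-empty, then $\sum_w c(w)\,w$ belongs to $\Lie(I)$.

The space $\Lie(I)$ has dimension $(|I|-1)!$. For any $u\in I$, an element of $\Lie(I)$ is determined by the coefficients of the words that end with $u$, and also by those of the words that begin with $u$.
\end{proposition}

\subsection{Natural operators and their diagrams}

A tensor of type $(p,q)$ has $p$ contravariant and $q$ covariant indices.

\begin{definition}
A \textbf{natural operator} of arity $k$, in dimension $n$, is a $k$-linear differential operator $P(T_1,\dots,T_k)$ from tensor fields of types $(p_i,q_i)$ to tensor fields of type $(p,q)$, defined on every $n$-manifold and commuting with local diffeomorphisms.
\end{definition}

Such an operator is determined by its expression on $\RR^n$. Invariance under translations and homotheties shows that this expression has constant coefficients, and that each of its terms contains exactly
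$$r=q-p+\sum_i(p_i-q_i)$$
derivatives. We call $r$ the \textbf{order} of $P$. Operators of order zero are called \textbf{algebraic}. They are linear over smooth functions in each argument. By Proposition \ref{fft}, they are made of tensor products, contractions, permutations of indices and the identity tensor.

\begin{definition}
An operator is \textbf{generated} by a class $\mathcal C$ of natural operators if it is a linear combination of compositions of operators of $\mathcal C$ and algebraic operators, each argument being used once in each composition.
\end{definition}

\begin{notation}
On $\RR^n$ we turn the value of $P$ into a function, by evaluating it on $q$ constant \emph{test vectors} and $p$ constant \emph{test covectors}. The set $U$ of \emph{upper indices} consists of the contravariant indices of the $T_i$ and the test vectors. The set $D$ of \emph{slots} consists of the covariant indices of the $T_i$ and the test covectors. For $u\in U\sqcup D$ we write $[u]=i$ if $u$ belongs to $T_i$, and $[u]=0$ if it is a test vector or covector. We put
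$$N:=|U|=q+p_1+\dots+p_k\ .$$
Until the Appendix, \emph{we assume that $n>N$} whenever we use diagrams.
\end{notation}

A \textbf{diagram} is a map $G\colon U\to D\sqcup\{1,\dots,k\}$ such that each slot has exactly one preimage. It defines a complete contraction: the index $u$ is contracted with the slot $G(u)$ or, if $G(u)=i$, with a partial derivative applied to $T_i$. By Proposition \ref{fft},
$$P=\sum_G c(G)\,G$$
for certain real numbers $c(G)$.

These numbers are values of $P$. Name $N+1$ of the coordinates $x^u$, for $u\in U$, and $z$. The \emph{monomial data} of $G$ are the arguments and test elements obtained as follows. Place $\partial_u$ at each upper index $u$. If $G(u)$ is a slot, place $\D x^u$ there; if $G(u)=i$, multiply $T_i$ by $x^u$. On these data, at the origin, $G$ takes the value $1$ and every other diagram vanishes. Hence
\begin{equation}\label{value}
c(G)=P(\text{monomial data of }G)_{x=0}\ .
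\end{equation}

Given two different upper indices $u,u'$ and the images of all the others, we write $c(s,t)$ for the coefficient of the diagram with $u\mapsto s$ and $u'\mapsto t$. It is understood to be zero if $s$ or $t$ is $0$.

\begin{lemma}\label{relations}
If $G(u)=[u]$ for some $u$, then $c(G)=0$. Moreover, for any argument $i$ and any slot $d$,
\begin{align}
c(i,i)&=c(i,[u])+c([u'],i)\ ,\label{R1}\\
c(d,[d])+c([d],d)&=c(d,[u])+c([u'],d)\ .\label{R2}
\end{align}
\end{lemma}

\begin{proof}
If a vector field $v$ vanishes to second order at the origin, naturalness gives
\begin{equation}\label{inv}
\sum_iP(T_1,\dots,\LL_vT_i,\dots,T_k)_{x=0}=\big(\LL_vP(T_1,\dots,T_k)\big)_{x=0}=0\ .
\end{equation}

For the first claim take $v=x^uz\,\partial_z$, and the monomial data of $G$ with the factor $x^u$ removed. The only contribution to (\ref{inv}) comes from $\LL_v\partial_u=-z\,\partial_z$. After exchanging the coordinates $z$ and $x^u$, it is seen to be $-c(G)$.

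For the other two take $v=x^ux^{u'}\partial_z$. Build monomial data from the images of the indices other than $u,u'$. Complete them by multiplying $T_i$ by $z$ in case (\ref{R1}), or by placing $\D z$ in the slot $d$ in case (\ref{R2}). The only factors on which $\LL_v$ can act non-trivially are
$$\LL_vz=x^ux^{u'},\qquad \LL_v\D z=x^{u'}\D x^u+x^u\D x^{u'},$$
$$\LL_v\partial_u=-x^{u'}\partial_z,\qquad \LL_v\partial_{u'}=-x^u\partial_z\ ,$$
and in (\ref{inv}) it is not applied to test elements. By (\ref{value}), the first line produces the left-hand sides of (\ref{R1}) and (\ref{R2}). The second line produces minus the right-hand sides, after exchanging $z$ with $x^u$ or with $x^{u'}$.
\end{proof}

The \textbf{derivation graph} of $G$ has vertices $0,1,\dots,k$, and one arrow $[u]\to i$ for each $u$ such that $G(u)=i$.

\begin{proposition}\label{forest}
If $c(G)\neq0$, the derivation graph of $G$ has no cycles, oriented or not. In particular, a natural operator of arity $k$ has order at most $k$ when $n>N$.
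\end{proposition}

\begin{proof}
We show by induction on $l$ that a cycle of length $l$ forces $c(G)=0$. For $l=1$ this is the first claim of Lemma \ref{relations}.

Let $l\geq2$. If two arrows $u,u'$ of the cycle end at the same vertex $i$, then $c(G)$ is the left-hand side of (\ref{R1}). Each diagram on the right has an arrow joining $[u]$ and $[u']$, and therefore a cycle of length $l-1$.

Otherwise the cycle is oriented, and has consecutive arrows $u'\mapsto[u]$ and $u\mapsto i$. Then $c(G)=c(i,[u])=c(i,i)-c([u'],i)$. In the last two diagrams $u'\mapsto i$, which again shortens the cycle.

Finally, a forest on $k+1$ vertices has at most $k$ edges.
\end{proof}

The bound is attained by $\D f_1\otimes\dots\otimes\D f_k$.

\section{Main result: pure tensors}

\subsection{Covariant tensors and vector fields}

Suppose that each argument of $P$ is either a vector field or a covariant tensor, possibly a function. The upper indices are then the vector fields and the test vectors, and we call them \emph{letters}. It is convenient to allow diagrams in which a letter is mapped to a test vector, and to give them coefficient zero.

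By Proposition \ref{forest} we need only consider \emph{acyclic} diagrams. These are the ones in which the sequence $u,G(u),G(G(u)),\dots$ always ends, at a slot or at a covariant argument.

\begin{definition}
A \textbf{sentence} $w$ consists of a non-empty word $w_d$ for each slot $d$ and a possibly empty word $w_T$ for each covariant argument $T$, each letter being used exactly once. Its diagram maps every letter to the next one in its word, and the last letter of $w_d$ or $w_T$ to $d$ or $T$. The coefficient of this diagram is written $c(w)$.
\end{definition}

Thus $c(w)=0$ unless every test vector is the first letter of its word. A sentence is \emph{compatible} with an acyclic diagram $G$ if each letter $u$ lies in the word indexed by the end of its sequence, and comes before $G(u)$ whenever $G(u)$ is a letter.

\begin{lemma}\label{sentences}
For any acyclic diagram $G$, the number $c(G)$ is the sum of $c(w)$ over the sentences compatible with $G$. In particular, the numbers $c(w)$ determine $P$.

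If $d$ is a slot of $T$ and $a,b$ are non-empty words, then, the remaining words being fixed,
\begin{equation}\label{shuffle}
\begin{split}
c(w_d=a\sh b,\ w_T=h)={}&c(w_d=a,\ w_T=h\sh b)\\
&+c(w_d=b,\ w_T=h\sh a)\ .
\end{split}
\end{equation}
If $d$ is a test covector, then $c(w_d=a\sh b)=0$.
\end{lemma}

\begin{proof}
If some letter is mapped to a test vector, both members of the first assertion vanish. If $G$ is injective, it is the diagram of its only compatible sentence. Otherwise two letters $u,u'$ are mapped to the same argument. Divide the compatible sentences according to whether $u'$ comes before or after $u$. The two classes are non-empty, and consist of the sentences compatible with the two diagrams on the right of (\ref{R1}). The assertion follows by induction on the number of compatible sentences.

For the rest, apply (\ref{R2}) to the last letters $u,u'$ of $a,b$, and expand its terms by the first assertion.
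\end{proof}

Let $T$ be a covariant tensor. A \emph{derived tensor} of $T$ is obtained by taking $\LL_{X_1}\cdots\LL_{X_l}T$, with $l\geq0$, and inserting iterated Lie brackets of vector fields in some of its slots. A single vector field counts as an iterated bracket. We write $\Alt$ for skew-symmetrisation.

\begin{theorem}\label{cartan}
Let $P$ be a natural operator whose arguments are vector fields and covariant tensors, and let $n>N$. Then $P$ is a linear combination of tensor products, with permuted indices, of factors of the following kinds:
\begin{itemize}
\item[--] the identity tensor;
\item[--] iterated Lie brackets of the vector fields;
\item[--] tensors $S$ and $\D(\Alt S)$, where $S$ is a derived tensor of a covariant argument.
\end{itemize}
\end{theorem}

\begin{proof}
Call $\sum_T|w_T|$ the \emph{level} of a sentence. Let $t$ be the highest level on which $c$ does not vanish, and call the restriction of $c$ to that level the \emph{leading part} of $P$. It has three properties.

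First, it is a Lie polynomial in each word $w_d$. Indeed, when the left-hand side of (\ref{shuffle}) has level $t$, the right-hand side has higher level and vanishes, so Proposition \ref{ree} applies.

Second, it vanishes if some $w_d$ contains a test vector $Y$ together with other letters. This is because the Lie polynomial is determined by the words ending with $Y$, and these have coefficient zero.

Third, if $w_T$ begins with a test vector, the leading part is alternating in that vector and those that occupy slots of $T$. To see this, let $a,b$ in (\ref{shuffle}) be test vectors $Y,Y'$. Discarding the words in which a test vector is not first leaves
$$0=c(w_d=Y,\ w_T=Y'h)+c(w_d=Y',\ w_T=Yh)\ ,$$
and these transpositions generate all the permutations in question.

Now we compute the leading parts of the factors in the statement. In the expansion of $X_1(X_2(\cdots X_l(f)))$, the only injective diagram is that of the word $X_1\cdots X_l$. Hence an iterated bracket inserted in a slot contributes the corresponding Lie polynomial. A derived tensor $S$ has leading part $w_T=X_1\cdots X_l$, with Lie polynomials in the filled slots and test vectors in the others: in its remaining terms, only a proper subset of $X_1,\dots,X_l$ leads to a derivative of $T$. Similarly, the leading part of $\D(\Alt S)$ has $w_T=YX_1\cdots X_l$ and is alternated over the test vectors.

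By the three properties, the leading part of $P$ is a linear combination of leading parts of products of such factors. Subtracting these products leaves a natural operator whose coefficients vanish from level $t$ on. After finitely many steps all the $c(w)$ vanish, and Lemma \ref{sentences} concludes the proof.
\end{proof}

For covariant tensors alone, multilinearity need not be assumed. The next statement, in which regularity means smooth dependence on parameters, extends Theorem 2.3 of \cite{NS} from forms to all covariant tensors when $n>q$.

\begin{corollary}
Let $P(T_1,\dots,T_k)$ be a regular and natural morphism, not necessarily multilinear, from covariant tensors of positive rank to covariant tensors of rank $q<n$. Then $P$ is a linear combination of tensor products, with permuted indices, of the $T_i$ and the $\D(\Alt T_i)$.
\end{corollary}

\begin{proof}
Homotheties act with positive weights on the jets of the $T_i$. As in Sections 1 and 2 of \cite{NS}, the Peetre-Slov\'ak theorem and the homogeneous function theorem then show that $P$ is a polynomial in a finite jet. The polarisations of its multihomogeneous components are natural operators with $N=q$, and Theorem \ref{cartan} applies to them.
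\end{proof}

\subsection{Contravariant tensors}

Let $S,T$ be contravariant tensors. We write $[S,T]_+$ for the symmetric Schouten bracket of their symmetrisations, that is, for their Poisson bracket as functions on the cotangent bundle. We write $[S,T]_-$ for the Schouten bracket of the multivector fields $\Alt S$ and $\Alt T$.

Let $T_1,\dots,T_k$ be contravariant, of ranks $p_i\geq1$. In each non-empty set $I$ of arguments, fix an element $i_0$ of maximal rank.

\begin{definition}
The \textbf{basic operators} on $I$ are the following, where $i_1,\dots,i_l$ runs over the orderings of $I\setminus\{i_0\}$. If at most one tensor of $I$ has rank greater than $1$, they are
$$\LL_{T_{i_1}}\cdots\LL_{T_{i_l}}T_{i_0}\ ,$$
followed by any permutation of the indices. Otherwise, they are
$$[T_{i_1},\dots[T_{i_l},T_{i_0}]_+\dots]_+\qquad\text{and}\qquad[T_{i_1},\dots[T_{i_l},T_{i_0}]_-\dots]_-\ .$$
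\end{definition}

Their values have rank $p_I:=\sum_{i\in I}p_i-|I|+1$. Their number is $\nu_I\,(|I|-1)!$, where $\nu_I=p_I!$ in the first case and $\nu_I=2$ in the second.

A \emph{pattern} consists of a partition of the arguments into sets $I$, together with a sharing out of all the test covectors that gives one to each test vector and $p_I$ to each $I$. Given a pattern and a basic operator on each $I$, evaluate every basic operator and every test vector on its covectors, taken in their given order, and multiply the results. We call the operator so defined a \emph{basic product}.

\begin{theorem}\label{schouten}
If $n>N$, the basic products are a basis of the space of natural operators from contravariant tensors of ranks $p_1,\dots,p_k\geq1$ to tensors of type $(p,q)$.

In particular, all these operators are generated by the Lie derivative and the two Schouten brackets.
\end{theorem}

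\begin{proof}
We first check linear independence. In a basic operator with ordering $i_1,\dots,i_l$, consider the diagrams whose derivation graph is an oriented path ending at $i_0$. The vertex $i_1$ meets exactly one arrow, so it is the beginning of the path. By induction, the path is $i_1\to\dots\to i_l\to i_0$. These diagrams add up to a non-zero multiple of
$$T_{i_1}^{a_1\cdots}\ \partial_{a_1}T_{i_2}^{a_2\cdots}\ \cdots\ \partial_{a_l}T_{i_0}^{\cdots}\ ,$$
either with its free indices permuted, or with the tensors and the result symmetrised, or with them skew-symmetrised. For a given path these $\nu_I$ expressions are independent, by (\ref{value}). Hence the basic operators on $I$ are independent, and so are the basic products with a given pattern. Different patterns involve disjoint sets of diagrams.

It remains to prove that the space of natural operators has dimension at most
\begin{equation}\label{count}
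\sum_{\text{patterns}}\ \prod_I\nu_I\,(|I|-1)!\ .
\end{equation}

\emph{Step 1: decomposable tensors.} Given $P$, substitute $T_i=\bigotimes_{[u]=i}X_u$, where the $X_u$ are vector fields. The result is a natural operator $\hat P$ on vector fields, with the same $N$, and it determines $P$. By (\ref{value}), its coefficient $\hat c(w)$ on a sentence is $c(G_w)$, where $G_w$ maps a letter followed by $u$ to the argument $[u]$, and the last letter of $w_d$ to $d$. Therefore
\begin{equation}\label{transfer}
\hat c(w_d=a\,u,\ w_e=u'b)=\hat c(w_d=u,\ w_e=a\,u'b)\qquad\text{if }[u]=[u']\neq0\ ,
\end{equation}
because both sentences give the same diagram of $P$.

All slots are test covectors, so $\hat c$ is a Lie polynomial in each word (Lemma \ref{sentences}). As in the previous proof, $\hat c(w)=0$ unless every test vector forms a word by itself. These words pair the test vectors with covectors, and we leave them aside.

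A \emph{distribution} $\pi$ specifies the set of letters of each word. Let $\hat c_\pi$ be the restriction of $\hat c$ to the sentences with distribution $\pi$. Let $B_\pi$ be the graph whose vertices are the arguments $T_i$ and the words, each letter $u$ being an edge from $T_{[u]}$ to its word. The derivation graph of $G_w$ is obtained from $B_\pi$ by replacing the star around each word with a path through its neighbours. By Proposition \ref{forest}, $\hat c_\pi=0$ unless $B_\pi$ is a forest. A tree with set of arguments $I$ contains $p_I$ words, so such a forest determines a pattern.

\emph{Step 2: merging words.} Call a word \emph{long} if it has at least two letters. Call $\pi$ \emph{reduced} if $B_\pi$ is a forest with at most one long word in each tree. We claim that the $\hat c_\pi$ with $\pi$ reduced determine $\hat c$.

Suppose that a tree contains two long words. The words on the path between them are also long. Hence there are long words $w_d\neq w_e$ containing letters $u,u'$ with $[u]=[u']$. By Proposition \ref{ree}, $\hat c_\pi$ is determined by the sentences in which $w_d$ ends with $u$ and $w_e$ begins with $u'$. By (\ref{transfer}), their coefficients are those of sentences with fewer long words. The claim follows by induction.

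\emph{Step 3: moves.} Let $\pi$ be reduced. In a tree with $|I|\geq2$, the long word contains exactly one letter of each $T_i$ with $i\in I$. Identifying these letters with the elements of $I$, we have
$$\hat c_\pi\in\bigotimes_I\Lie(I)\ .$$

Let $w_d$ be such a long word and $u$ its letter in $T_i$. Any other letter $u'$ of $T_i$ forms a word $w_e$ by itself. The \emph{move} $u\rightsquigarrow u'$ leaves $u$ alone in $w_d$ and transfers the other letters of $w_d$ to $w_e$. It gives a reduced distribution $\pi'$ with the same pattern. By (\ref{transfer}) with $b$ empty, $\hat c_\pi$ and $\hat c_{\pi'}$ agree whenever the long word ends with $i$. Hence $\hat c_\pi=\hat c_{\pi'}$, by Proposition \ref{ree}.

To obtain (\ref{count}), it is now enough to show that the reduced distributions of one tree, with given arguments $I$ and given set $J$ of covectors, fall into at most $\nu_I$ classes under moves. This is clear if $|I|=1$, so let $|I|\geq2$.

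Fix a letter $u_i$ in each $T_i$. After some moves, the long word consists of these letters. Let $\Omega$ be the set formed by the other letters and a symbol $*$ for the long word. The distribution is then a bijection $\Omega\to J$. There are $p_I!$ of these, which settles the first case of the definition.

In the second case, $\Omega$ contains letters of at least two tensors. Let $a,b\in\Omega$ belong to $T_i,T_j$ with $i\neq j$, and suppose that $(*,a,b)$ are assigned the covectors $(\theta_1,\theta_2,\theta_3)$. Four moves act as follows:
\begin{align*}
u_i\rightsquigarrow a&:\quad (*,u_i,b)\mapsto(\theta_2,\theta_1,\theta_3)\ ,\\
u_j\rightsquigarrow b&:\quad (*,u_i,u_j)\mapsto(\theta_3,\theta_1,\theta_2)\ ,\\
a\rightsquigarrow u_i&:\quad (*,a,u_j)\mapsto(\theta_1,\theta_3,\theta_2)\ ,\\
b\rightsquigarrow u_j&:\quad (*,a,b)\mapsto(\theta_2,\theta_3,\theta_1)\ .
\end{align*}
The net effect is a $3$-cycle on $\{*,a,b\}$. The supports of these $3$-cycles cover $\Omega$ and have a common point, so they generate the alternating group of $\Omega$. Therefore there are at most two classes.
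\end{proof}

\section{Main result: mixed tensors}

Fix $k\geq1$ and put $m=k-1$. Let $A$ be a field of endomorphisms, $T$ a covariant tensor of rank $k$, and $\nabla$ a torsion-free connection. Put
$$K(V,W):=(\nabla_VA)W-(\nabla_WA)V\ .$$

\begin{notation}
Let $X_1,\dots,X_m$ be vectors and $S\subseteq\{1,\dots,m\}$. We write $X^S$ for the list whose $j$-th entry is $AX_j$ if $j\in S$, and $X_j$ otherwise. We write $X^S_j[V]$ for the same list with its $j$-th entry replaced by $V$. Finally, $s:=m-|S|$.
\end{notation}

For two further vectors $Y,Z$, define
\begin{multline*}
B(Y,Z):=\sum_S(-1)^{|S|}\Big((\nabla_{A^sY}T)(X^S,Z)-T\big(X^S,(\nabla_YA^s)Z\big)\\
+\sum_{j\in S}T\big(X^S_j[K(A^sY,X_j)],Z\big)\Big)\ .
\end{multline*}

\begin{lemma}\label{construction}
The covariant tensor of rank $k+1$
$$(X_1,\dots,X_m,Y,Z)\longmapsto B(Y,Z)-B(Z,Y)$$
does not depend on $\nabla$.
\end{lemma}

\begin{proof}
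Replace $\nabla$ by $\nabla+\Gamma$, where $\Gamma$ is a symmetric tensor of type $(1,2)$. Then $K(V,W)$ increases by $\Gamma(V,AW)-\Gamma(AV,W)$. The change in $B$ is a sum of terms in which $\Gamma$ occurs in one slot of $T$.

Consider a slot $j\leq m$ and a set $S$ containing $j$. Up to the factor $(-1)^{|S|}$, the terms in $\nabla T$ indexed by $S$ and by $S\setminus\{j\}$ place in that slot the vector
$$-\Gamma(A^sY,AX_j)+\Gamma(A^{s+1}Y,X_j)\ .$$
This cancels the change in $K(A^sY,X_j)$.

In the last slot, the term indexed by $S$ receives the vector
$$-\Gamma(A^sY,Z)-\Gamma(Y,A^sZ)+A^s\Gamma(Y,Z)\ .$$
It is symmetric in $Y$ and $Z$, so it disappears from $B(Y,Z)-B(Z,Y)$.
\end{proof}

This tensor is therefore natural in every dimension. It is linear in $T$ and homogeneous of degree $m$ in $A$.

\begin{definition}
The operator $Q_k(A_1,\dots,A_m,T)$ is the polarisation in $A$ of the tensor of Lemma \ref{construction}.
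\end{definition}

It has arity $k$, order $1$, and $N=2k$. The operator $Q_1$ is the exterior differential of $1$-forms. The operator $Q_2$ is covered by Grozman's classification and is related to the Yano-Ako operators (\cite{YanoAko}, \cite{Janyska}).

\begin{theorem}\label{mixed}
Let $k\geq2$ and $n>2k$. In dimension $n$, the operator $Q_k$ is not generated by the natural operators of arity less than $k$, whatever their tensor types.
\end{theorem}

\begin{proof}
Say that an operator is \emph{balanced} in two of its arguments if a function multiplying one of them can be moved to the other without changing the value.

Orders add under composition. Hence, in a composition of order $1$, one operator has order $1$ and all the others are algebraic. Suppose that the former has fewer than $k$ inputs. Then either one of the $k$ arguments does not pass through it, or two of them enter through the same input. So the composition is either $C^\infty$-linear in some argument or balanced in some pair. We shall construct a linear form $\phi$, on the natural operators of the same type as $Q_k$, that vanishes in both cases but not on $Q_k$.

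Let $P$ be an operator of that type. Symmetrise it in the $k$ test vectors $X_1,\dots,X_m,Z$. This preserves naturalness and the two properties above. The coefficients no longer depend on the labels of these vectors, so we denote all of them by $X$. Put
$$e_0:=Y\ ,\qquad e_i:=A_iX\quad(1\leq i\leq m)\ .$$
For an ordering $\tau$ of $0,\dots,m$, let $\kappa_\tau$ be the coefficient of the diagram
$$(\partial_XT)(e_{\tau_1},\dots,e_{\tau_k})\ ,$$
and define $\phi(P):=\sum_\tau\kappa_\tau$.

In $Q_k$ these diagrams come only from the term $(-1)^k(\nabla_ZT)(AX_1,\dots,AX_m,Y)$ of $-B(Z,Y)$. They all appear with the same sign, so $\phi(Q_k)\neq0$.

Single out one slot of $T$ and fix the contents of the others. Write $\sigma(V;W)$ for the coefficient of $(\partial_VT)(\dots,W,\dots)$. Write $\rho(W)$ for that of $T(\dots,W,\dots)$, where now the derivative occurs inside $W$. We claim that
\begin{equation}\label{one}
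\sigma(X;e_i)+\sigma(e_i;X)=0\qquad(0\leq i\leq m)\ .
\end{equation}
For $i=0$ this is (\ref{R2}) at the chosen slot. For $i\geq1$, the same relation says that the left-hand side is $\rho((\partial_XA_i)X)$. Relation (\ref{R2}) at the slot of $A_i$, applied to the two vectors $X$, says that twice this number is zero.

If $P$ is $C^\infty$-linear in $T$, then all the $\sigma$ vanish by (\ref{value}), and $\phi(P)=0$.

If $P$ is balanced in $A_i$ and $T$, then (\ref{value}) shows that $\sigma(e_i;X)$ is also the coefficient of a diagram in which the upper index of $A_i$ differentiates $A_i$. It is zero by Lemma \ref{relations}. By (\ref{one}), every $\kappa_\tau$ vanishes.

In the two remaining cases we show that there are $i\neq j$ such that, for any slot and any contents of the others,
\begin{equation}\label{two}
\sigma(e_j;e_i)+\sigma(e_i;e_j)=0\ .
\end{equation}
If $P$ is $C^\infty$-linear in $A_i$, take $j=0$. By (\ref{R2}) the left-hand side is $\rho((\partial_YA_i)X)$, which vanishes. If $P$ is balanced in $A_i$ and $A_j$, relation (\ref{R2}) shows that the left-hand side is
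$$\rho\big((\partial_{e_j}A_i)X\big)+\rho\big((\partial_{e_i}A_j)X\big)\ .$$
Applying (\ref{R2}) at the slot of $A_i$ gives
$$\rho\big((\partial_{e_j}A_i)X\big)=\rho\big(A_i(\partial_XA_j)X\big)-\rho\big((\partial_XA_i)A_jX\big)\ ,$$
and this is zero because $P$ is balanced. The same holds with $i$ and $j$ exchanged, which proves (\ref{two}).

Now display the two slots occupied by $e_i$ and $e_j$. Using (\ref{one}), (\ref{two}) and (\ref{one}) in turn,
$$\sigma(X;e_i,e_j)=-\sigma(e_j;e_i,X)=\sigma(e_i;e_j,X)=-\sigma(X;e_j,e_i)\ .$$
Thus $\kappa_\tau$ changes sign when $i$ and $j$ are exchanged, and $\phi(P)=0$.
\end{proof}

In particular, if $k\geq3$ and $n>2k$, then $Q_k$ is not a linear combination of compositions of the exterior differential and the operators in Grozman's list.

\section{Appendix: manifolds of a fixed dimension}

In Theorem \ref{mixed} the dimension grows with the arity. We now fix $n$ and drop the hypothesis $n>N$. We shall see that the order of a composition of operators of bounded arity grows at most linearly with the number of arguments, whereas that of a Wronskian grows faster.

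Let $\mathfrak l$ be the Lie algebra of the vector fields $v(z)\partial_z$ with $v\in z^2\RR[z]$. For $\lambda\in\mathbb Z^k$, let $M_\lambda$ be the graded space $\RR[x_1,\dots,x_k]$ with the action
$$v\cdot f=\sum_i\big(v(x_i)\,\partial_if+\lambda_i\,v'(x_i)f\big)\ .$$
Call a polynomial $\Delta$ \emph{special} if it is, up to sign, a product of factors $x_i$ and $x_i-x_j$ with $i\neq j$. Then $\Delta M_\lambda$ is a submodule.

We use the following result: \emph{every graded $\mathfrak l$-submodule of $M_{(1,\dots,1)}$ is finitely generated}. It is a case of \cite{FKK}, Thm. A. It also follows from \cite{SST}, since $\partial_1\cdots\partial_k$ maps $M_{(0,\dots,0)}$ onto $M_{(1,\dots,1)}$. The reduction to hyperplanes in the next proof is taken from \cite{FKK}; what we need from it is uniformity in $\lambda$.

\begin{lemma}\label{uniform}
There are numbers $b(k,e)$ such that, for every $\lambda\in\mathbb Z^k$ and every special $\Delta$ of degree at most $e$, the space $\Delta M_\lambda/\mathfrak l(\Delta M_\lambda)$ vanishes in degrees greater than $b(k,e)$.
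\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. For $\lambda=(1,\dots,1)$ there are finitely many modules to consider, and each is finitely generated. So we may assume that $\lambda_k\neq1$. Write
$$z^2(z-x_k)\prod_{i<k}(z-x_i)^2=\sum_{j\geq2}a_j(x)\,z^j\ .$$
This polynomial vanishes identically at $z=x_i$, so its derivatives with respect to $z$ and $x_i$ are opposite there. They are both zero if $i<k$. Hence
$$\sum_jz^j\cdot(a_jf)=(\lambda_k-1)\,Ef\ ,\qquad E:=x_k^2\prod_{i<k}(x_k-x_i)^2\ .$$
Therefore $E\Delta M_\lambda\subseteq\mathfrak l(\Delta M_\lambda)$, and it suffices to bound the degrees of the generators of $\Delta M_\lambda/E\Delta M_\lambda$.

Multiplying by the $2k$ linear factors of $E$ one at a time filters this module. Each quotient has the form $\ell^\nu\Delta'M_\lambda/\ell^{\nu+1}\Delta'M_\lambda$. Here $\ell$ is $x_k$ or $x_k-x_i$, the polynomial $\Delta'$ is special and not divisible by $\ell$, and $\nu+\deg\Delta'\leq e+2k$.

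The map $\ell^\nu g\mapsto g|_{\ell=0}$ lowers degrees by $\nu$ and identifies this quotient with a module $(\Delta'|_{\ell=0})M_{\lambda'}$ in $k-1$ variables. If $\ell=x_k$, then $\lambda'$ is obtained by deleting $\lambda_k$. If $\ell=x_k-x_i$, we must also replace $\lambda_i$ by $\lambda_i+\lambda_k+\nu$, because $(v(x_k)-v(x_i))/(x_k-x_i)$ restricts to $v'(x_i)$. By induction, all the quotients are generated in degrees at most $b(k-1,e+2k)+e+2k$.
\end{proof}

\begin{corollary}\label{bound}
In dimension $n$, a natural operator of arity $k$ has order at most $n\,b(k,0)$, whatever its tensor types.
\end{corollary}

\begin{proof}
Fix a coordinate $x^a$, and let $\mathfrak l$ act through the fields $v(x^a)\partial_a$. Such a field multiplies each tensor product of coordinate vectors and covectors by an integer times $v'(x^a)$. So the tensor product of the $k$ spaces of polynomial arguments is a direct sum of modules $M_\lambda$, graded by the total degree in $x^a$. By (\ref{inv}), the value of $P$ at the origin vanishes on the image of $\mathfrak l$. Hence no term of $P$ contains more than $b(k,0)$ derivatives with respect to $x^a$.
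\end{proof}

Let $s\geq1$ and $k=\binom{n+s}{n}$. The generalised Wronskian of the $n$-forms $\omega_j=f_j\,\D x^1\wedge\dots\wedge\D x^n$, for $1\leq j\leq k$, is
$$W_s(\omega_1,\dots,\omega_k):=\det\big(\partial^\alpha f_j\big)_{|\alpha|\leq s,\ j\leq k}\ (\D x^1\wedge\dots\wedge\D x^n)^{\otimes(k+r/n)}\ ,$$
where
$$r=\sum_{|\alpha|\leq s}|\alpha|=n\binom{n+s}{n+1}=\frac{ns}{n+1}\,k\ .$$
A change of coordinates with Jacobian matrix $J$ acts on $s$-jets of $n$-forms by a block triangular matrix, with diagonal blocks $\det J\cdot S^i(J)$ for $0\leq i\leq s$. Its determinant is $(\det J)^{k+r/n}$. So this classical expression is a non-zero natural operator of order $r$.

\begin{theorem}\label{fixed}
Let $n,m\geq1$, and let $\mathcal C$ be the class of natural operators in dimension $n$ that have arity at most $m$ or order at most $m$. For all sufficiently large $s$, the operator $W_s$ is not generated by $\mathcal C$.
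\end{theorem}

\begin{proof}
By Corollary \ref{bound}, the orders of the operators of $\mathcal C$ are bounded by some $\beta$. A composition with $k$ arguments is a rooted tree with $k$ leaves, whose vertices are algebraic or belong to $\mathcal C$. We absorb any branch without arguments into the next vertex, and merge consecutive unary vertices. The vertices are still algebraic or in $\mathcal C$.

The resulting tree has at most $k-1$ branching vertices and at most $2k-1$ unary ones. Hence any non-zero operator of arity $k$ generated by $\mathcal C$ has order at most $3\beta k$. The order of $W_s$ exceeds this as soon as $ns>3\beta(n+1)$.
\end{proof}

Since the arguments of $W_s$ are differential forms, this also shows that Theorem \ref{cartan} fails without a hypothesis on the dimension.

\end{document}
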